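\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\ep{\varepsilon}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\SO{\mathrm{SO}}

\begin{document}

\begin{center}
{\Large{\bf Row exchange and computational complexity\\[1mm]
of local Arthur packets}}
\vspace{3mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small A}{\tiny BSTRACT:}
{\small
We study the Arthur packets of the $p$-adic groups $\Sp_{2n}$ and split
$\SO_{2n+1}$ and their map to the characters of the component group.
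Deciding whether a character lies in the image is proved to be NP-complete,
and computing the cardinality of a packet to be \#P-complete.
Both results hold for unary input and for parameters trivial on the Weil group.
The first comes from realizing the accepted inputs of any Boolean circuit
as a fibre of the map.
The second extends to the length of unitary parabolic induction.
}
\end{quotation}

\section{Introduction}\label{sec:intro}

Let $G$ be $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$ over a $p$-adic field $F$.
An Arthur parameter $\psi$ of $G$ determines a finite packet $\Pi_\psi$
of irreducible unitary representations and a map
\begin{equation}\label{map}
\Pi_\psi \longrightarrow \widehat{\mathcal S}_\psi
\end{equation}
to the characters of its component group \cite{A}.
The fibres $\Pi_\psi(\ep)$ of (\ref{map}) are the local data in the
multiplicity formula for the discrete automorphic spectrum.
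For tempered $\psi$ the map is bijective.
In general it is neither injective nor surjective, and one is led to
two basic problems: to determine which characters $\ep$ occur,
and to determine the size of $\Pi_\psi$.

M{\oe}glin \cite{M1,M2} proved that $\Pi_\psi$ is multiplicity free by
constructing a list of representations, each irreducible or zero.
Xu \cite{X1,X2} computed their characters and gave a procedure to decide
which of them vanish, with the size of the packet as a principal application.
Atobe \cite{At1} replaced this procedure, whose cost is exponential,
by conditions on pairs of summands of $\psi$.
These works treat one entry of the list at a time.
The number of entries is not bounded by a polynomial in $n$.
To our knowledge, no efficient general answer to either problem has been found,
nor any obstruction to one.

In this paper we determine the complexity of both problems.
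Theorem \ref{th:main} states that the first is NP-complete and the second
is \#P-complete.
Thus, unless ${\rm P}={\rm NP}$, no criterion for the image of (\ref{map})
and no formula for $|\Pi_\psi|$ can be evaluated in time polynomial in $n$.
For the first problem we prove more in Theorem \ref{th:circuit}:
the set of inputs accepted by any Boolean circuit is in bijection with a fibre
$\Pi_\psi(\ep)$, where $\psi$ is multiplicity free and has dimension
polynomial in the size of the circuit.

The mechanism is Xu's rule for exchanging two summands of $\psi$.
In suitable coordinates it is a reflection satisfying the Yang--Baxter equation.
A prescribed character turns the non-vanishing inequalities between
nearby summands into equalities, and the reflections then allow one
to impose arbitrary linear equations on variables $\pm1$.

Section \ref{sec:ap} recalls the parametrization of $\Pi_\psi$ and
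reduces the non-vanishing conditions to polynomially many.
In Section \ref{sec:dia} we attach parameters to planar diagrams
and describe their packets.
The main theorem is formulated and proved in Section \ref{sec:main}.
Section \ref{sec:ind} gives an application to parabolic induction.

\section{Arthur packets and row exchange}\label{sec:ap}

\subsection{Parameters and the exchange map}
Let $S_a$ be the $a$-dimensional irreducible representation of
$\mathrm{SL}_2(\mathbb C)$.
Except in Remark \ref{re:general}, we consider parameters that are
trivial on the Weil group and have the form
\begin{equation}\label{psi}
\psi=\bigoplus_{i\in I}S_{a_i}\boxtimes S_{b_i},\qquad a_i\ge b_i,
\end{equation}
where all $a_i+b_i$ are even for $\Sp_{2n}$ and odd for $\SO_{2n+1}$.
The dimension of $\psi$ is $2n+1$ and $2n$, respectively.
We call $i\in I$ a {\em block} and attach to it the segment $[B_i,A_i]$, where
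\[
A_i=\frac{a_i+b_i}{2}-1,\qquad B_i=\frac{a_i-b_i}{2}.
\]
Blocks with the same segment are {\em copies} of each other.
A character of ${\mathcal S}_\psi$ is a vector $\ep\in\{\pm1\}^I$ that
takes equal values on copies and has $\prod_i\ep_i=1$. Set
\[
d(i,j)=|A_i-A_j|+|B_i-B_j|,
\]
and write $i\lhd j$ if $A_i<A_j$ and $B_i<B_j$.
Two blocks are incomparable for $\lhd$ exactly when they are {\em nested},
that is, when one segment contains the other.
A total order on $I$ is {\em admissible} if it extends $\lhd$.

Number the blocks so that $b_i$ is weakly increasing, and say that a block
with a smaller number is {\em lower}.
A {\em state} is a total order on $I$ together with a vector $\mu\in\Z^I$
of {\em values}.
The {\em exchange} $R$ transposes two adjacent blocks $i,j$ and,
if $i$ is the lower one, changes their values by
\begin{equation}\label{R}
\mu_i\mapsto\mu_i,\qquad \mu_j\mapsto s_{\mu_i}(\mu_j),\qquad
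\text{where } s_c(t)=2c-t .
\end{equation}
This is the familiar rule for Fox colorings of a braid.
It is an involution, preserves $|\mu_i-\mu_j|$ and satisfies
the Yang--Baxter equation.
In fact, let $p,q,r$ be the values of three consecutive blocks,
listed from the lowest to the highest.
Both ways of reversing the blocks fix $p$ and send $q$ to $q'=s_p(q)$.
They act on $r$ by $s_qs_p$ and $s_ps_{q'}$, or by $s_ps_q$ and $s_{q'}s_p$,
and these agree because $s_{q'}=s_ps_qs_p$.

Fix an admissible {\em reference order} in which copies are consecutive.
By the above, a vector $\mu$ in the reference order determines a vector
$\mu^\prec$ in any order $\prec$, independently of the exchanges used.

\subsection{Parametrization of the packet}
Suppose that
\begin{equation}\label{box}
|\mu_i|\le b_i,\qquad \mu_i\equiv b_i \pmod 2\qquad(i\in I).
\end{equation}
M{\oe}glin's data $0\le l_i\le b_i/2$ and $\eta_i=\pm1$ are recovered from
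\begin{equation}\label{mu}
\mu_i=(-1)^{\sum_{j\prec i}(b_j-1)}\,\eta_i\,(b_i-2l_i),
\end{equation}
where $\eta_i$ is immaterial if $2l_i=b_i$.
Coordinates of this kind are used in Refs. \cite{AM,BS}.
Put $\epsilon_i(\mu)=(-1)^{\lfloor b_i/2\rfloor+l_i}\eta_i^{b_i}$.

\begin{theorem}[Refs. \cite{M2,X1,X2} and Ref. \cite{At1}, Theorem 1.4]
\label{th:param}
The packet $\Pi_\psi$ is in bijection with the vectors $\mu$ that satisfy
(\ref{box}), $\prod_i\epsilon_i(\mu)=1$ and
\begin{equation}\label{nv}
|\mu^\prec_i-\mu^\prec_j|\le d(i,j)\quad
\text{whenever $i,j$ are adjacent in an admissible order $\prec$}.
\end{equation}
The image of $\mu$ under (\ref{map}) is $\epsilon(\mu)\ep^{M/W}_\psi$.
Here $\ep^{M/W}_\psi$ is the explicit sign vector of
Ref. \cite{X2}, Section 1, which is independent of $\mu$ and is trivial
if all $b_i$ are odd.
\end{theorem}

Let us indicate the translation from the data $(l,\eta)$ of the references.
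For adjacent blocks $i\prec j$, put $m_i=|\mu_i|$ and
$\theta=(-1)^{b_i-1}\eta_i\eta_j$, so that $|\mu_i-\mu_j|=|m_i-\theta m_j|$.
If $A_i\le A_j$ and $B_i\le B_j$, the non-vanishing condition is
\[
A_j-l_j\ge A_i-l_i,\;\; B_j+l_j\ge B_i+l_i\;\;(\theta=1),\qquad
B_j+l_j>A_i-l_i\;\;(\theta=-1).
\]
This reads $|m_i-\theta m_j|\le a_j-a_i=d(i,j)$.
If the segment of $j$ contains that of $i$, the condition is
\[
0\le l_j-l_i\le b_j-b_i\;\;(\theta=1),\qquad l_i+l_j\ge b_i\;\;(\theta=-1),
\]
which reads $|m_i-\theta m_j|\le b_j-b_i=d(i,j)$.
The opposite inclusion is symmetric.
When $j$ contains $i$ and the condition holds, Xu's change of order is
$l'_i=l_i$, $\eta'_i=(-1)^{b_j-1}\eta_i$ and
\[
l_j-l'_j=m_i,\qquad l'_j-l_j=m_i,\qquad l_j+l'_j-2l_i=b_j-b_i
\]
for $(\theta,\theta')=(-1,1),(1,-1),(1,1)$, respectively.
Each case is (\ref{R}).
Note also that $|2\mu_i-\mu_j|\le|\mu_i|+|\mu_i-\mu_j|\le b_j$.
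Hence (\ref{box}) and (\ref{nv}) imply
$|\mu_i^\prec|\le b_i$ in every admissible order.

If all $b_i$ are odd and $\mu_i=2h_i+1$, the character of $\mu$ is simply
\begin{equation}\label{char}
\ep_i=(-1)^{h_i}.
\end{equation}

\begin{example}\label{ex:plus}
For $\Sp_{104}$, take five blocks with
$(a,b)=(5,3)$, $(7,1)$, $(7,3)$, $(7,5)$, $(9,3)$
and values $\mu_1,\ldots,\mu_5$ in this order.
The character $(-1,-1,1,-1,-1)$ does not occur.
Indeed, it requires $\mu_1\equiv\mu_2\equiv\mu_4\equiv\mu_5\not\equiv\mu_3$
modulo $4$.
The pairs of positions $(1,2)$, $(4,5)$, $(2,5)$ and $(1,4)$ have $d=2$.
The first three give $\mu_1=\mu_2=\mu_4=\mu_5$.
When the fourth block is moved next to the first, its value becomes
$3\mu_1-2\mu_3$, and (\ref{nv}) forces $\mu_3=\mu_1$.
\end{example}

\subsection{Primitive pairs}
Say that a block $k$ lies {\em between} $i$ and $j$ if
$d(i,k)+d(k,j)=d(i,j)$.
This means that $A_k$ is weakly between $A_i,A_j$ and
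$B_k$ is weakly between $B_i,B_j$.
A pair of distinct segments is {\em primitive} if every block between them
has one of these two segments.
Two blocks with such segments are adjacent in some admissible order,
since no third block separates them in the partial order $\lhd$.

We shall use two observations repeatedly.
\begin{enumerate}
\item[(a)] Suppose a block $t$ is moved across two adjacent blocks $i,j$.
If $t$ is higher than both, their values are unchanged.
If $t$ is lower than both, the same reflection acts on both values.
In either case $|\mu_i-\mu_j|$ is preserved.
\item[(b)] Two admissible orders in which $j$ immediately follows $i$ are
joined, through admissible orders, by exchanges not involving $i,j$ and by
moves of a block across both of them.
Only blocks whose relative position differs in the two orders need be
exchanged. To see this, treat $ij$ as one letter and sort by adjacent
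transpositions.
\end{enumerate}

A reduction similar to the next lemma is given for real unitary groups
in Ref. \cite{H}.

\begin{lemma}\label{le:prim}
Suppose that copies have equal values in the reference order.
\begin{enumerate}
\item[(i)] Adjacent copies have equal values in every admissible order.
\item[(ii)] For a primitive pair $P,P'$, the number
$\delta(P,P')=|\mu^\prec_i-\mu^\prec_j|$ is the same for all admissible
orders $\prec$ and all adjacent blocks $i,j$ with segments $P,P'$.
\item[(iii)] Condition (\ref{nv}) holds if and only if
$\delta(P,P')\le d(P,P')$ for all primitive pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i,j$ be copies adjacent in $\prec$.
In the reference order, permute the copies of $i$ into the relative order
they have in $\prec$. This changes no value and makes $i,j$ adjacent.
Now apply (b). A block crossing the pair is nested with it and is not a copy,
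so (a) applies.

By (i), exchanging adjacent copies does not alter the sequence of values,
and any other admissible exchange is governed by the segments alone.
Hence the sequence of values in an admissible order depends only on the
sequence of segments.

(ii) By the last remark we may use the same blocks $i,j$ in both orders.
If their relative positions differ, they are nested and we exchange them.
Apply (b), and let $t$ be a block crossing the pair.
It is nested with both $i$ and $j$.
If it is a copy of neither, it does not lie between them, and (a) applies.
Otherwise, up to symmetry, the move changes the segments $P,P,P'$
with values $p,p,q$ into $P,P',P$.
The first two values are then $p$ and one of $q$, $2p-q$,
so the absolute difference is preserved.

(iii) The condition is clearly necessary.
For sufficiency, we prove (\ref{nv}) by induction on $d(i,j)$.
Let $j$ immediately follow $i$, and let $K$ be the set of blocks between
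$i$ and $j$ whose segments differ from those of $i$ and $j$.
By (i) and (ii) we may assume $K\neq\emptyset$.
By left-right symmetry we may assume that some element of $K$ precedes $i$.
Let $k$ be the last such element.
It is nested with $i$, because $k\lhd i$ would imply $j\lhd i$.

Set $U=\{t\mid k\prec t\prec i,\; k\lhd t\}$.
An element $t\in U$ is not in $K$, and is not a copy of $i$.
It is not a copy of $j$ either, since $k\lhd j$ would then give
$i\lhd t$. Thus $t$ does not lie between $i$ and $j$.
As $k\lhd t$, this excludes $t\lhd i$ and $t\lhd j$.
It follows that $t$ is nested with $i$ and $j$, and is lower than both or
higher than both.

Move the elements of $U$, starting from the last one, to the right of $j$.
These moves are admissible by the transitivity of $\lhd$,
and preserve $|\mu_i-\mu_j|$ by (a).
Then move $k$ to the right until $k,i,j$ are consecutive.
Let $\mu$ denote the present values and $\mu'$ those after exchanging
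$k$ and $i$. By (\ref{R}) we have $|\mu_i-\mu'_k|=|\mu'_i-\mu'_k|$.
The induction hypothesis now gives
\[
|\mu_i-\mu_j|\le|\mu'_i-\mu'_k|+|\mu'_k-\mu'_j|\le d(i,k)+d(k,j)=d(i,j).
\qedhere
\]
\end{proof}

\begin{lemma}\label{le:del}
Suppose that a segment is carried by exactly two blocks $k,k'$.
If $\mu$ satisfies (\ref{nv}), so does its restriction to
$I_0=I\setminus\{k,k'\}$.
\end{lemma}

\begin{proof}
When $k,k'$ are adjacent they have equal values, so a block crossing both
keeps its value.
By (b), in any admissible order of $I$ with $k,k'$ adjacent,
the values on $I_0$ are those computed within $I_0$.
Let $j$ immediately follow $i$ in an admissible order of $I_0$.
The pair $k,k'$ can be inserted at any place after all $t\lhd k$
and before all $t\rhd k$, and such a place exists.
If one such place does not separate $i$ from $j$, we are done.
Otherwise $i\lhd k\lhd j$. Then $d(i,j)=d(i,k)+d(k,j)$,
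and the triangle inequality applies.
\end{proof}

\begin{proposition}\label{pr:easy}
Whether a vector $\mu$ parametrizes an element of $\Pi_\psi$, and if so
its character, can be determined in time polynomial in $n$.
\end{proposition}

\begin{proof}
Check (\ref{box}), the sign condition and the equality of values on copies.
For each primitive pair, find one admissible order making it adjacent,
reach it by at most $|I|^2$ exchanges, and apply Lemma \ref{le:prim} (iii).
\end{proof}

\begin{remark}\label{re:general}
Proposition \ref{pr:easy} holds for all Arthur parameters.
They reduce to good parity by Ref. \cite{M1}.
By Theorems 1.2--1.4 of Ref. \cite{At1}, one then has (\ref{nv}) separately
for each irreducible representation of the Weil group, together with one
explicit inequality for each block with $a_i<b_i$.
For instance, for
$S_{31}\boxtimes S_{45}\oplus S_{13}\boxtimes S_5\oplus S_{51}\boxtimes S_{31}$,
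the conditions on the three odd values reduce to
$|\mu_1|,|\mu_3|\le31$, $|\mu_2|\le5$ and $|\mu_1-2\mu_2+\mu_3|\le20$.
Half of the $3302$ solutions satisfy the sign condition,
which reproduces the size $1651$ found in Ref. \cite{X2}.
\end{remark}

\section{Parameters attached to diagrams}\label{sec:dia}

\subsection{Diagrams and labelings}
A {\em diagram} is a finite set $X\subset\{(x,y)\in\Z^2\mid x>y\ge0\}$
in which each point has a multiplicity $m(x,y)\in\{1,2\}$.
The points are called {\em single} or {\em double} accordingly,
and we require the number of single points to be even.
Put $\kappa=1$ for $\Sp_{2n}$ and $\kappa=2$ for $\SO_{2n+1}$, and define
\begin{equation}\label{psiX}
\psi_X=S_\kappa\boxtimes S_1\oplus
\bigoplus_{(x,y)\in X}(S_{2x+\kappa}\boxtimes S_{2y+1})^{\oplus m(x,y)}.
\end{equation}
The segment of $(x,y)$ is $[x-y,x+y]$ up to a common shift. Hence
\[
d(P,P')=2\|P-P'\|,\qquad\text{where }\|(x,y)\|=\max(|x|,|y|).
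\]
Points with $\|P-P'\|=1$ are {\em neighbors}.
As the reference order we take the block $S_\kappa\boxtimes S_1$ first,
and then the columns of $X$ from left to right, each from bottom to top.
Any rearrangement within the columns is admissible.

The first block remains first in every admissible order.
It imposes no condition in (\ref{nv}), since $1+(2y+1)\le2x$,
and its value $\pm1$ is fixed by the sign condition.
We disregard it from now on.
Writing the value at $P$ as $2h^+(P)+1$, we identify $\Pi_{\psi_X}$ with the
set of functions $h^+:X\to\Z$ that satisfy (\ref{nv}) and
\begin{equation}\label{bound}
-y-1\le h^+(x,y)\le y .
\end{equation}
The characters of the component group correspond to the {\em colorings}
$\chi:X\to\Z/2\Z$; we denote them by $\ep_\chi$.
By (\ref{char}), the map (\ref{map}) is reduction modulo $2$.

We call any function $h^+:X\to\Z$ a {\em labeling}.
A block at $P$ keeps its value when moved to the end of its column.
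Let $2h^-(P)+1$ be the value it takes when moved to the front of the column.
Thus $h^-(P)=g_P(h^+(P))$, where $g_P$ is the product of the reflections
$s_{h^+(Q)}^{m(Q)}$ over the points $Q$ below $P$, with the lowest leftmost.
If $P'$ is the next point above $P$, then $g_{P'}(h^+(P))=h^-(P)$ as well.
Therefore $h^-=h^+$ at the lowest point of a column, and
\begin{equation}\label{flip}
h^-(P')-h^-(P)=(-1)^{\nu(P)}\bigl(h^+(P')-h^+(P)\bigr),
\end{equation}
where $\nu(P)$ is the number of single points in the column at or below $P$.
In particular $h^-\equiv h^+$ modulo $2$, either function determines
the other, and $h^-=h^+$ on a column of double points.

Two neighbors can be made adjacent by moves within their columns.
Thus (\ref{nv}) implies the following {\em local conditions} on neighbors $P,P'$:
\begin{equation}\label{loc}
\begin{split}
&|h^+(P)-h^+(P')|\le1\quad\text{if $P,P'$ are in the same column},\\
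&|h^+(P)-h^-(P')|\le1\quad\text{if $P'$ is in the column to the right of $P$}.
\end{split}
\end{equation}
If $P$ and $P'$ have the same color, the difference in (\ref{loc}) must vanish.

\begin{proposition}\label{pr:double}
If all points of $X$ are double, then $\Pi_{\psi_X}$ is the set of functions
$h:X\to\Z$ satisfying (\ref{bound}) and
\begin{equation}\label{lip}
|h(P)-h(P')|\le\|P-P'\|\qquad(P,P'\in X).
\end{equation}
\end{proposition}

\begin{proof}
When two pairs of copies cross each other, no value changes.
A primitive pair can be made adjacent by such moves, so
$\delta(P,P')=2|h(P)-h(P')|$.
By the triangle inequality, (\ref{lip}) for primitive pairs implies
(\ref{lip}) for all pairs. Now use Lemma \ref{le:prim} (iii).
\end{proof}

\subsection{Fillable diagrams}
A {\em solution} of a colored diagram $(X,\chi)$ is a labeling that
reduces to $\chi$, satisfies (\ref{loc}), and takes values in $\{0,-1\}$
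on the row $y=0$.
We call $(X,\chi)$ {\em fillable} if there is a lattice rectangle
$\overline X=[x',x'']\times[0,Y]$ containing $X$ with the following properties.
Its bottom row lies in $X$, and when the new points are declared double,
every solution extends to a labeling of $\overline X$ satisfying (\ref{loc}).
No colors are prescribed at the new points.

\begin{proposition}\label{pr:fill}
If $(X,\chi)$ is fillable, then $\Pi_{\psi_X}(\ep_\chi)$ is the set of
its solutions.
\end{proposition}

\begin{proof}
We have seen that an element of the fibre is a solution.
Conversely, extend a solution to $\overline X$.
Going up the columns from $y=0$ gives (\ref{bound}).
Two points of $\overline X$ at distance at least $2$ have a third point of
$\overline X$ between them, so the primitive pairs are the pairs of neighbors.
By Lemma \ref{le:prim} (iii), condition (\ref{nv}) holds on $\overline X$.
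By Lemma \ref{le:del} it holds on $X$.
\end{proof}

The next lemma removes the multiplicities.
Replace each point $P=(x,y)$ of $X$ by the {\em cell}
$\{3x-1,3x,3x+1\}\times\{2y,2y+1\}$, omitting $(3x,2y+1)$ if $P$ is single.
Declare all points of the cell single and give them the color of $P$.
Call the result $(\tilde X,\tilde\chi)$.

\begin{lemma}\label{le:cell}
The solutions of $(\tilde X,\tilde\chi)$ are in bijection with those of
$(X,\chi)$. If $(X,\chi)$ is fillable, so is $(\tilde X,\tilde\chi)$.
\end{lemma}

\begin{proof}
Let $\tilde h^\pm$ be a solution on $\tilde X$.
The columns $3x\pm1$ consist of vertical pairs with equal labels,
so $\tilde h^-=\tilde h^+$ on them by (\ref{flip}).
Denote by $h^\pm(P)$ the label of the pair in column $3x\pm1$ of the cell of $P$.
The remaining local conditions within the cell say that
$\tilde h^\pm=h^\pm(P)$ on its middle column.
This middle column has an odd number of points exactly when $P$ is single.
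Hence (\ref{flip}) for the column $3x$ of $\tilde X$ is equivalent to
(\ref{flip}) for the column $x$ of $X$.
Two cells contain neighboring points exactly when they come from neighbors,
and the local conditions between them are (\ref{loc}) for $h^\pm$.
This gives the bijection.

Given an extension to $\overline X$, replace each new point by a cell of six
double points, and restore the omitted points as double points.
The same formulas define a labeling of the resulting rectangle,
and it satisfies (\ref{loc}).
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Statement}
A parameter (\ref{psi}) is given by listing the pairs $(a_i,b_i)$ in unary.
Polynomial time therefore means time polynomial in $n$.
See Ref. \cite{AB} for the complexity classes.

\begin{theorem}\label{th:main}
For each of the families $\Sp_{2n}$ and $\SO_{2n+1}$ over any $p$-adic field,
the following statements hold.
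\begin{enumerate}
\item[(i)] Given $\psi$ and $\ep$, deciding whether
$\Pi_\psi(\ep)\neq\emptyset$ is {\rm NP}-complete, and computing
$|\Pi_\psi(\ep)|$ is {\rm \#P}-complete under parsimonious reductions.
This remains true for multiplicity free $\psi$.
\item[(ii)] Given $\psi$, computing $|\Pi_\psi|$ is {\rm \#P}-complete
under polynomial time Turing reductions.
\end{enumerate}
\end{theorem}

The lower bounds rest on the two constructions below.

\subsection{Fibres and Boolean circuits}

\begin{theorem}\label{th:circuit}
From a Boolean circuit one can construct in polynomial time a
multiplicity free parameter $\psi$ and a character $\ep$ such that
$\Pi_\psi(\ep)$ is in bijection with the inputs accepted by the circuit.
\end{theorem}

We pass through an intermediate object.
A {\em layered system} has unknowns $e_{t,k}\in\{\pm1\}$ for
$0\le t\le T$ and $1\le k\le m$, subject to $e_{0,1}=-1$.
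For each $1\le t\le T$, the set $\{1,\ldots,m\}$ is partitioned into intervals,
and each interval $J$ carries one equation with integer coefficients
\begin{equation}\label{layer}
\sum_{k\in J}c^+_{t-1,k}\,e_{t-1,k}=\sum_{k\in J}c^-_{t,k}\,e_{t,k}.
\end{equation}
We set $c^-_{0,k}=c^+_{T,k}=0$.

\begin{lemma}\label{le:layer}
From a circuit one can construct in polynomial time a layered system with
$|c^\pm_{t,k}|\le144$ whose solutions are in bijection with the accepted inputs.
\end{lemma}

\begin{proof}
We may assume that all gates are NAND gates, and we let $+1$ mean true.
Introduce a variable $z=-1$, one variable for each input, and two variables
$\gamma,\gamma'$ for each gate.
If the gate reads $\alpha$ and $\beta$, impose
\[
\alpha+\beta+2\gamma+\gamma'+z=0 .
\]
For given $\alpha,\beta$ this has a unique solution, and $\gamma$ is
the output of the gate.
For the last gate impose also $\gamma+z=0$.
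Each equation has at most five variables, with coefficients $1$ or $2$.

Every layer will list all the variables in some order, and layer $0$ begins
with $z$. At each step we choose one interval $J$.
Outside it we take singletons with the equations $e_{t-1,k}=e_{t,k}$.
For $J=\{k,k+1\}$, the equation
\[
e_{t-1,k}+2e_{t-1,k+1}=2e_{t,k}+e_{t,k+1}
\]
transposes two variables.
For $J=\{k,\ldots,k+r\}$ with $r\le4$, consider
\[
\sum_{j=0}^r(2^j+64c_j)\,e_{t-1,k+j}=\sum_{j=0}^r2^j\,e_{t,k+j}.
\]
Since $|\sum_j2^j(e_{t,k+j}-e_{t-1,k+j})|\le62$, it holds exactly when
$\sum_jc_je_{t-1,k+j}=0$ and $e_{t,k+j}=e_{t-1,k+j}$ for all $j$.
So we treat the equations one after another, first bringing their variables
together by transpositions and then using a step of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:circuit}]
Take the system of Lemma \ref{le:layer}, and put
\[
C=144,\qquad Y=2Cm,\qquad x_t=(t+1)(2Y+2)\quad(0\le t\le T).
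\]
We define a colored diagram $(X,\chi)$ made of strips and rails.

The {\em strip} $t$ is $\{x_t-1,x_t,x_t+1\}\times[0,Y]$.
A point in a side column $x_t\pm1$ is colored odd when $y$ is odd.
A point in the middle column is colored odd when $y$ is even and
not divisible by $2C$.
The point $(x_0,0)$ is also odd, and all other points are even.
The middle column consists of double points.
In the column $x_t\pm1$, the signs $\omega_y=(-1)^{\nu(x_t\pm1,y)}$
can be prescribed freely by choosing the multiplicities from the bottom up.
We choose them so that $\omega_Y=1$ and
\begin{equation}\label{omega}
\sum_{2C(k-1)\le y<2Ck}(-1)^y\omega_y=2c^\pm_{t,k}\qquad(1\le k\le m).
\end{equation}
This is possible because $|c^\pm_{t,k}|\le C$.
The condition $\omega_Y=1$ makes the number of single points even.

For $1\le t\le T$ we join the strips $t-1$ and $t$ by {\em rails}.
A rail is a row of even double points $(x,y)$ with $x_{t-1}+1<x<x_t-1$.
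We put one at $y=0$, and one at $y=2C\max J$ for each interval $J$ of step $t$.

Let us find the solutions. On the strip $t$, define
$f=h^+$ on the left column, $f=h^+=h^-$ on the middle column and
$f=h^-$ on the right column.
The local conditions within the strip say that $f$ differs by at most $1$
on neighbors.
The even points of the strip are connected through neighbors, and
$f(x_t-1,0)=0$. So $f$ vanishes on all of them.
For each $k$, the odd points with $2C(k-1)<y<2Ck$ are also connected.
Hence $f$ takes a common value $e_{t,k}=\pm1$ on them.
The odd point $(x_0,0)$ has label $-1$, which forces $e_{0,1}=-1$.
There is no other restriction within a strip, since odd points belonging to
different $k$ are not neighbors.
By (\ref{flip}) and (\ref{omega}),
\[
h^\pm(x_t\pm1,\,2Ck)=2\sum_{j\le k}c^\pm_{t,j}\,e_{t,j}\qquad(0\le k\le m).
\]
Along a rail at height $y$ the label is constant, and it must equal both
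$h^+(x_{t-1}+1,y)$ and $h^-(x_t-1,y)$.
Taking differences between consecutive rails gives exactly (\ref{layer}).
Thus a solution of $(X,\chi)$ determines, and is determined by,
a solution $(e_{t,k})$ of the layered system.

Conversely, take any solution of the layered system and define the labels
by these formulas.
Consider the points of $X$ with $x_{t-1}+1\le x\le x_t-1$.
Let $h$ be $h^+$ on the leftmost column, $h^-$ on the rightmost column,
and the common label on the rails. We claim that $h$ satisfies (\ref{lip}).
On either boundary column, $h$ starts from $0$ and changes by $\pm1$ at each step.
If the two points are in the same boundary column, or if one of them is on a rail,
we slide along the rails into a boundary column and get
$|h(x,y)-h(x',y')|\le|y-y'|$.
If they are in opposite boundary columns, the difference is at most $2Y$,
which is their distance. This proves the claim.
McShane's formula \cite{Mc}
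\[
h(Q)=\min_P\bigl(h(P)+\|Q-P\|\bigr)
\]
extends $h$, with (\ref{lip}), to all lattice points with $0\le y\le Y$ between
the two columns.
Doing this for every $t$ yields a labeling of $[x_0-1,x_T+1]\times[0,Y]$
that satisfies (\ref{loc}).

Therefore $(X,\chi)$ is fillable, and its solutions are in bijection with
the accepted inputs.
By Lemma \ref{le:cell} and Proposition \ref{pr:fill}, the pair
$\psi=\psi_{\tilde X}$, $\ep=\ep_{\tilde\chi}$ has the required fibre.
All coordinates are $O(m(T+1))$, so $\dim\psi$ is polynomial in the size of
the circuit.
\end{proof}

\subsection{Cardinalities and linear extensions}
For a permutation $w$ of $\{1,\ldots,r\}$, let ${\mathcal Q}_w$ be the poset
on this set in which $i$ is below $j$ when $i<j$ and $w_i<w_j$.
These are the posets of dimension at most two.
Let $E(w)$ be the number of linear extensions of ${\mathcal Q}_w$.

\begin{theorem}[Ref. \cite{DP}]\label{th:dp}
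Computing $E(w)$ from $w$ is {\rm \#P}-complete.
\end{theorem}

We express $E(w)$ through sizes of packets by interpolation,
a method going back to Ref. \cite{V}.
Put $w_0=0$, $w_{r+1}=r+1$, $D=2r(r+1)$ and
\[
P_i=\bigl(6D+r(i+w_i),\;3D+r(i-w_i)\bigr)\qquad(0\le i\le r+1).
\]
In particular $P_0=(6D,3D)$ and $P_{r+1}=(7D,3D)$.
For $1\le p<3D$ and $q\ge1$, let $X(p,q)$ be the diagram with the double points
\[
(6D-p,\,3D),\quad P_0,\;P_1,\;\ldots,\;P_{r+1},\quad(7D+q,\,3D).
\]
Set $N(p,q)=|\Pi_{\psi_{X(p,q)}}|$.

\begin{proposition}\label{pr:le}
With $u_0=2$ and $u_{\pm1}=-1$, one has
\[
E(w)=\frac12\sum_{k=0}^r(-1)^{r-k}\binom rk
\sum_{\alpha,\beta\in\{0,\pm1\}}u_\alpha u_\beta\,
N(2D+\alpha,\;D+k+\beta).
\]
\end{proposition}

\begin{proof}
Let $H$ be the set of functions on $\{P_0,\ldots,P_{r+1}\}$ satisfying
(\ref{bound}) and (\ref{lip}).
The point $P_0$ lies between the leftmost point of $X(p,q)$ and every other point.
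The same holds for $P_{r+1}$ and the rightmost point.
Hence Proposition \ref{pr:double} gives
\[
N(p,q)=\sum_{h\in H}\phi_p(h(P_0))\,\phi_q(h(P_{r+1})),
\]
where
\[
\phi_p(v)=\min(3D,\,v+p)+\min(3D+1,\,p-v)+1
\]
counts the integers in $[-3D-1,3D]$ within distance $p$ of $v$.
The second difference $\sum_\alpha u_\alpha\phi_{p+\alpha}(v)$ equals $1$
if $3D-p\in\{v,\,-1-v\}$, and $0$ otherwise.
So the inner sum in the proposition counts the $h\in H$ with
\[
h(P_0)\in\{D,\,-1-D\},\qquad h(P_{r+1})\in\{2D-k,\,-1-2D+k\}.
\]
Opposite signs are impossible, because $\|P_{r+1}-P_0\|=D$.
By the symmetry $h\mapsto-1-h$, the count is twice the number of $h\in H$
with $h(P_0)=D$ and $h(P_{r+1})=2D-k$.

Write such a function as $h(P_i)=D+r(i+w_i)-f_i$, so that
$f_0=0$ and $f_{r+1}=k$.
For $i<j$, let $(\xi,\zeta)=P_j-P_i$.
If $w_i<w_j$, then $\|P_j-P_i\|=\xi\ge2r$, and (\ref{lip}) reads
\[
0\le f_j-f_i\le2\xi .
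\]
The left inequalities say that $f$ is an order preserving map
${\mathcal Q}_w\to\{0,\ldots,k\}$.
They imply the right inequalities, since $k\le r$.
If $w_i>w_j$, then $|\zeta|\ge|\xi|+2r$, so (\ref{lip}) is also implied.
So is (\ref{bound}), since $0\le h\le2D$ and all points have $y\ge2D$.

The inner sum is therefore twice the number of order preserving maps
${\mathcal Q}_w\to\{0,\ldots,k\}$.
This number is a polynomial in $k$ of degree $r$ with leading coefficient
$E(w)/r!$ (Ref. \cite{St}, Section 3.12).
Its $r$th difference is $E(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:param} and Proposition \ref{pr:easy}, the decision problem
is in NP and the two counting problems are in \#P.
Circuit satisfiability is NP-complete, and its counting version is \#P-complete
under parsimonious reductions \cite{AB}.
Hence (i) follows from Theorem \ref{th:circuit}.
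Proposition \ref{pr:le} computes $E(w)$ from the sizes of at most $9(r+1)$
packets, whose parameters have dimension $O(r^5)$.
Hence (ii) follows from Theorem \ref{th:dp}.
\end{proof}

By Remark \ref{re:general}, the problems remain complete when all Arthur
parameters are admitted as input.
Part (i) also shows that, unless ${\rm NP}={\rm coNP}$, the characters missing
from (\ref{map}) cannot be characterized by obstructions of polynomial size
that are checkable in polynomial time.

\section{Connection with parabolic induction}\label{sec:ind}

Let $\tau$ be an irreducible unitary representation of $\mathrm{GL}_n(F)$,
and let $\tau\rtimes1$ be the representation of $\Sp_{2n}(F)$ obtained by
normalized induction from the Siegel parabolic subgroup.
For tempered $\tau$, its length is an explicit power of $2$ \cite{G}.
Induction from one Speh representation is decomposed in Refs. \cite{M1,At2},
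and an irreducibility criterion for products of Speh representations
is given in Ref. \cite{BS}.
For the length of such a product the situation is different.

Let $u(a,b)$ be the unitary Speh representation of $\mathrm{GL}_{ab}(F)$
with parameter $S_a\boxtimes S_b$.

\begin{corollary}\label{co:ind}
Given odd integers $a_i>b_i$ in unary, it is {\rm \#P}-complete under
polynomial time Turing reductions to compute the length of
\[
u(a_1,b_1)\times\cdots\times u(a_r,b_r)\rtimes1 .
\]
\end{corollary}

\begin{proof}
By Proposition 2.4.3 of Ref. \cite{A} and the multiplicity one theorem \cite{M2},
this representation is the direct sum of the elements of $\Pi_\psi$ for
$\psi=S_1\boxtimes S_1\oplus\bigoplus_i(S_{a_i}\boxtimes S_{b_i})^{\oplus2}$.
Its length is thus in \#P.
The parameters in Proposition \ref{pr:le} are of this form,
so Theorem \ref{th:dp} gives the hardness.
\end{proof}

Two related questions are not settled here.
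Our proof of Theorem \ref{th:main} (ii) uses summands of multiplicity two,
and we do not know whether $|\Pi_\psi|$ is hard to compute for
multiplicity free $\psi$.
Also, Theorem \ref{th:main} (i) excludes a polynomial time approximation of
$|\Pi_\psi(\ep)|$ within any factor unless ${\rm P}={\rm NP}$,
but it says nothing of this kind about the whole packet.
Does $|\Pi_\psi|$ admit a fully polynomial randomized approximation scheme?

\end{document}
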